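\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics for Positive Cubature in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positive cubature, Gaussian quadrature, Tchakaloff's Theorem, Hermite sampling, sums of powers}
\subjclass[2020]{65D32 (Primary), 41A55, 58J50.}

\begin{abstract}
We study how many nodes a cubature formula with \emph{positive} weights needs in order to be exact up to a large degree~$n$. In three variables, a node and its weight make four parameters, which suggests that one node for every four moment equations should be enough. We prove that this count is \emph{asymptotically attained}: on the tetrahedron and on the ball, there are positive formulas with $(1/24+o(1))n^3$ interior nodes. Product formulas use three times as many.

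The count is also attained for Laplace eigenfunctions on \emph{every} closed Riemannian $3$-manifold. For a generic smooth density it is optimal, so we obtain the exact asymptotics of the minimal number of nodes. As an application, we show that $\ell_2^4$ embeds isometrically in $\ell_{2k}^N$ with $N=(1/3+o(1))k^3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cubature formula} replaces a measure by finitely many point masses without changing the integrals of some prescribed functions. Such formulas are used, for example, on each tetrahedron of a finite element mesh. There, one wants positive weights for stability, nodes inside the element, and as few nodes as possible.

Given a finite measure~$\mu$ on a set~$U$ and a finite-dimensional space~$V$ of real integrable functions, we define
\[
N(V,\mu)\coloneqq\min\Big\{N:\ \exists\, x_i\in U,\ w_i>0 \text{ with } \int f\dd\mu=\sum_{i=1}^N w_if(x_i)\ \ \forall f\in V\Big\}.
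\]
The basic case is the space $V=\Pi_n$ of polynomials of total degree at most~$n$. In dimension~$d$, exactness is a system of $\dim V$ equations in $(d+1)N$ unknowns. This leads to the question whether
\begin{equation}\label{eq:count}
N(\Pi_n,\mu)\le \big(1+o(1)\big)\frac{\dim \Pi_n}{d+1}\qquad\text{as } n\to\infty .
\end{equation}
For $d=1$, Gaussian quadrature gives a positive answer. In several variables, the parameter count has been the benchmark for the \emph{efficiency} of a formula since the work of A.~D.~McLaren~\cite{McLaren}, and numerical searches come close to it in moderate degrees~\cite{XG,JS}. The proven bounds are much weaker. For the Lebesgue measure on the tetrahedron or on the ball of~$\R^3$, the best one we know has $3/4$ in place of $1/4$, see Section~\ref{sec:previous}. We prove~\eqref{eq:count} for these two domains.

\subsection{Main theorem}
We allow the following measures.

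\begin{definition}\label{def:adm}
Let $U$ be a bounded open subset of~$\R^3$, or an open subset of a closed Riemannian $3$-manifold. A finite Borel measure~$\mu$ on~$U$ is \emph{admissible} if:
\begin{enumerate}
\item it has a smooth positive density on an open set $U_0\subseteq U$ such that $\overline U\setminus U_0$ has zero volume;
\item there are $c,\gamma>0$ such that $\mu(B(x,r)\cap U)\ge cr^\gamma$ for all $x\in U$ and $r\in(0,1]$.
\end{enumerate}
\end{definition}

The Lebesgue measure and all Jacobi weights on the ball and on the tetrahedron are admissible. Recall that $\dim\Pi_n\sim n^3/6$ on~$\R^3$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be an open ball or an open tetrahedron, and let $\mu$ be an admissible measure on~$\Omega$. Then
\[
\limsup_{n\to\infty}\frac{N(\Pi_n,\mu)}{\dim\Pi_n}\le\frac14 .
\]
\end{theorem}

\subsection{Closed manifolds}
Let $M$ be a closed smooth Riemannian $3$-manifold, and let $E_L$ be the real span of the eigenfunctions of~$-\Delta$ with eigenvalue at most~$L^2$. By Weyl's law, $\dim E_L\sim\vol(M)L^3/(6\pi^2)$.

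\begin{theorem}\label{thm:manifold}
For every admissible measure~$\mu$ on~$M$,
\[
\limsup_{L\to\infty}\frac{N(E_L,\mu)}{\dim E_L}\le\frac14 .
\]
\end{theorem}

In particular, the sphere~$\Sph^3$ has positive formulas of degree~$n$ with $(1/12+o(1))n^3$ nodes. The theorem also applies to the rotation group~$SO(3)$.

\subsection{Existence of the limit}
The constant $1/4$ cannot be lowered in either theorem.

\begin{corollary}\label{cor:generic}
For a residual set of positive densities in $C^\infty(\overline\Omega)$, respectively $C^\infty(M)$, the ratio in Theorem~\ref{thm:main}, respectively Theorem~\ref{thm:manifold}, converges to~$1/4$.
\end{corollary}

\subsection{Sums of powers}
Positive cubature on spheres is equivalent to two other classical problems~\cite{Reznick,LV}, for which we obtain the following.

\begin{corollary}\label{cor:powers}
The form $(x_1^2+\dots+x_4^2)^k$ is a sum of $N=(1/3+o(1))k^3$ powers of exponent~$2k$ of real linear forms. Equivalently, $\ell_2^4$ embeds isometrically in~$\ell_{2k}^N$.
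\end{corollary}

\subsection{Related literature}
The classical theory is presented in~\cite{Stroud,Cools}. Recent numerical constructions in three variables include~\cite{XG,JS,DW}. With complex nodes and weights, the parameter count is correct for generic functionals of degree at least five by the Alexander--Hirschowitz Theorem~\cite{AH}, but this gives no information on positivity or on a given measure. Some singular measures do need many more nodes~\cite{dDK}. For recent bounds on the size of positive formulas, see~\cite{ChengYu,Huang}.

On closed $d$-manifolds, positive formulas with $O(L^d)$ nodes are known to exist~\cite{BCCGST}, even with equal weights~\cite{BRV,GG}. For equal weights on~$\Sph^2$, Z.~Xu and Z.~Xu~\cite{XuXu} recently came within a factor~$1.48$ of the corresponding parameter count.

Several ideas in our proof come from earlier work. Configurations made of independent layers appear in the theory of stealthy ground states~\cite{ZST}. The degeneration in Section~\ref{sec:periodic} is a variant of J.~Draisma's tropical method~\cite{Draisma}, and we select it by the convex minimization used for capacity-constrained assignments~\cite{AHA}. The sampling inequality is proved by A.~Beurling's method of weak limits~\cite{Beurling}. The last step is the fixed point argument of A.~Bondarenko, D.~Radchenko, and M.~Viazovska~\cite{BRV}, which we start, as in~\cite{XuXu}, from an almost exact formula.

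\subsection{Open questions}
\begin{enumerate}
\item Is $1/4$ optimal for the Lebesgue measure itself? Corollary~\ref{cor:generic} does not identify any particular density.
\item Does~\eqref{eq:count} hold for $d\ge4$? Our construction uses the hexagonal lattice in an essential way.
\item What is the size of the $o(1)$ term? Our proof gives no rate.
\end{enumerate}

\subsection{Plan of the work}
Section~\ref{sec:heuristics} describes the construction informally. Sections~\ref{sec:prelim} and~\ref{sec:previous} collect tools and known bounds. In Section~\ref{sec:load}, we solve an assignment problem on the unit disk. In Section~\ref{sec:periodic}, we turn its solution into a periodic subset of~$\R^3$ of critical density. In Section~\ref{sec:general}, we transplant this set to a manifold. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Heuristics}\label{sec:heuristics}

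At small scales, a function in~$E_L$ looks like a function on~$\R^3$ with spectrum in a ball, which we normalize to have radius one. There are then $4\pi/3$ equations per unit volume, and we may use $\pi/3$ nodes per unit volume. We need a set~$X$ of this density with two properties. First, it should integrate such functions exactly. Second, no such function should vanish on~$X$ together with its gradient. The second property is what allows us to correct, by changing nodes and weights, the errors caused by curvature and by the boundary.

We take a stack of hexagonal layers. Each layer has density~$\sqrt3/2$, which is the least density at which it is exact in its own plane, and there are
\[
\nu\coloneqq\frac{2\pi}{3\sqrt3}>1
\]
layers per unit height. The first property holds no matter how the layers are rotated and translated, so this freedom can be spent on the second one.

Above a horizontal frequency~$\xi$, the unit ball has a chord of length $2\sqrt{1-|\xi|^2}$. Thus $\xi$ needs $g(|\xi|)$ conditions from an average layer, where
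\begin{equation}\label{eq:g}
g(r)\coloneqq\frac2\nu\sqrt{1-r^2}=\frac{3\sqrt3}{\pi}\sqrt{1-r^2}.
\end{equation}
A layer does not distinguish frequencies that differ by a vector of its dual lattice, and it imposes four conditions on each class of such frequencies. We will see that these can be assigned to three members of the class, in the amounts $2,1,1$. Some classes need more than four conditions and some need fewer, so a single orientation cannot work. With many orientations, however, the needs only have to be met \emph{on average over each circle}, and this turns out to be possible.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\e(t)\coloneqq e^{2\pi it}$ and $\widehat F(k)\coloneqq\int F(x)\e(-k\cdot x)\dd x$. The \emph{spectrum} of a bounded function is the support of its Fourier transform, and $\|\cdot\|$ is the supremum norm. The dual of a lattice~$\Gamma$ is~$\Gamma^*$. A function \emph{vanishes doubly} on a set if it vanishes there together with its gradient. A quantity is $O(L^{-\infty})$ if it is $O(L^{-m})$ for every~$m$.

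We denote by $D\subseteq\R^2$ the open unit disk and by $\Lambda\coloneqq\Z[e^{2\pi i/3}]$ the hexagonal lattice with minimal distance~$1$. Its covolume is~$\sqrt3/2$.

\subsection{Localization in frequency}
The next lemma is standard. We identify a coordinate patch of~$M$ with an open subset of~$\R^3$, and write $|\cdot|_M$ for the Riemannian norm.

\begin{lemma}\label{lem:loc}
Let $O$ be a coordinate patch on which $|v|_M\le|v|$ for all tangent vectors~$v$. Let $\chi\in C_c^\infty(O)$ and $\lambda\in(0,1)$. For all $m$, $L\ge1$, and $f\in E_L$,
\[
|\widehat{\chi f}(k)|\le C_m|k|^{-m}\|f\|\qquad\text{if } |k|\ge\frac{L}{2\pi\lambda},
\]
where $C_m$ does not depend on $L$, $f$, or~$k$.
\end{lemma}

\begin{proof}
Let $\phi$ be an $L^2$-normalized eigenfunction with eigenvalue $\ell^2\le L^2$, and put $\e_k(x)\coloneqq\e(-k\cdot x)$. For $a\in C_c^\infty(O)$, we have
\[
(-\Delta-\ell^2)(a\e_k)=(\sigma a+Ta)\e_k,\qquad\sigma\coloneqq4\pi^2|k|_M^2-\ell^2,
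\]
where the coefficients of the differential operator~$T$ are $O(|k|)$ with all their derivatives. Since $|k|_M\ge|k|$ for covectors, we have $\sigma\ge4\pi^2(1-\lambda^2)|k|^2$, and the derivatives of~$\sigma$ are $O(|k|^2)$. Integration by parts gives
\[
\int\phi\,a\,\e_k\dd\!\vol=-\int\phi\,T(a/\sigma)\,\e_k\dd\!\vol .
\]
Each iteration gains a factor~$|k|^{-1}$, so $\widehat{\chi\phi}(k)=O(|k|^{-m})$ for every~$m$. Expanding~$f$ in eigenfunctions costs a factor $(\dim E_L)^{1/2}=O(|k|^{3/2})$.
\end{proof}

Consequently, $\chi f$ differs from a real Schwartz function with spectrum in $B(0,L)$ by $O(L^{-\infty})\|f\|$ in every $C^m$ norm. Bernstein's inequality and a partition of unity then give
\begin{equation}\label{eq:bernstein}
\|\nabla^mf\|\le C_mL^m\|f\|,\qquad f\in E_L,
\end{equation}
with constants that depend only on $M$ and~$m$.

\subsection{A criterion for exactness}
We use Brouwer's Theorem in the form of~\cite{BRV}.

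\begin{lemma}\label{lem:brouwer}
Let $V$ be a finite-dimensional real normed space, and let $f\mapsto\mathcal E_f$ be a continuous map from its closed unit ball to~$V^*$. If $\mathcal E_f(f)>0$ whenever $\|f\|=1$, then $\mathcal E_f=0$ for some~$f$.
\end{lemma}

\begin{proof}
Identify $V^*$ with~$V$ by a scalar product. If there were no zero, the map $f\mapsto-\mathcal E_f/\|\mathcal E_f\|$ would have a fixed point. At this point, $\|f\|=1$ and $\mathcal E_f(f)<0$.
\end{proof}

\section{Previous results}\label{sec:previous}

The general upper bound uses only the weights as parameters.

\begin{theorem}[Richter~\cite{Richter}, Tchakaloff~\cite{Tchakaloff}; see also~\cite{BT}]\label{thm:richter}
For every finite measure~$\mu$ on a measurable space and every finite-dimensional space~$V$ of real integrable functions, $N(V,\mu)\le\dim V$.
\end{theorem}

For the Lebesgue measure on the tetrahedron and on the ball, products of one-dimensional rules use $(1/8+o(1))n^3$ nodes, that is, $(3/4+o(1))\dim\Pi_n$; see~\cite{Stroud}. On~$\Sph^3$, one can place $n+1$ points on the Hopf fibers over a product rule of degree $\lfloor n/2\rfloor$ on~$\Sph^2$. This gives the ratio~$3/8$, and the constant~$1/2$ in Corollary~\ref{cor:powers}. In the other direction, testing on squares shows that the ratio in Theorem~\ref{thm:main} is at least $1/8-o(1)$.

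We will need a local version of Theorem~\ref{thm:richter}.

\begin{lemma}\label{lem:compress}
Let $Z\subseteq M$ be compact, let $U\subseteq M$ be open, and let $\sigma$ be a finite measure on $Z\cap U$. There is a nonnegative measure~$\sigma'$ on~$U$, consisting of at most $(C_0\vol(Z)+o(1))L^3$ atoms, such that
\[
\Big|\int f\dd(\sigma-\sigma')\Big|\le O(L^{-\infty})\,\sigma(U)\|f\|,\qquad f\in E_L .
\]
The constant $C_0$ depends only on~$M$, and the estimates are uniform in~$\sigma$.
\end{lemma}

\begin{proof}
Fix a finite partition of unity subordinate to patches as in Lemma~\ref{lem:loc}, and let $\chi$ be one of its members. Put $K\coloneqq Z\cap\supp\chi$ and $h\coloneqq1/(4L)$. If $\|f\|\le1$, then $\chi f=F+O(L^{-\infty})$, where $F$ has spectrum in~$B(0,L)$. The sampling theorem gives
\[
F(x)=\sum_{j\in\Z^3}F(hj)\,\theta(x/h-j)
\]
for a fixed real Schwartz function~$\theta$. For $x\in K$, the terms with $\operatorname{dist}(hj,K)>L^{-1/2}$ contribute $O(L^{-\infty})$. The number of the other terms is at most $(|K|+o(1))h^{-3}$.

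Summing over the partition, we find a space~$W$ of bounded Borel functions on~$Z$, of dimension at most $(C_0\vol(Z)+o(1))L^3$, such that each such~$f$ is uniformly within $O(L^{-\infty})$ of~$W$ on~$Z$. Apply Theorem~\ref{thm:richter} to the span of~$W$ and the constants.
\end{proof}

\section{An assignment problem on the disk}\label{sec:load}

We call a bounded Borel function $G\colon\R^2\to[0,\infty)$ a \emph{load} if, for almost every coset~$C$ of~$\Lambda$ and all distinct $\xi,\xi'\in C$,
\begin{equation}\label{eq:load}
G(\xi)\le2,\qquad G(\xi)+G(\xi')\le3,\qquad\sum_{C}G\le4 .
\end{equation}
These inequalities describe the averages of the assignments $2,1,1$ of Section~\ref{sec:heuristics}.

\begin{proposition}\label{prop:load}
There is a load that vanishes outside~$D$ and whose mean on the circle $\{|\xi|=r\}$ equals $g(r)$ for almost every $r\in(0,1)$.
\end{proposition}

There is no room for losses here, because
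\begin{equation}\label{eq:total}
\int_Dg(|\xi|)\dd\xi=2\sqrt3=4\cdot\frac{\sqrt3}2 .
\end{equation}
We begin with an explicit load that is too large in an inner disk and too small in the remaining annulus. We then move the surplus outward within the cosets, by three rules. The last rule is defined so as to fill exactly what the first two leave. By convexity, each numerical inequality below reduces to the values of elementary functions at a few points.

\begin{proof}
\emph{Step 1 (classes).} A \emph{class} is the intersection of~$D$ with a coset of~$\Lambda$. We disregard a null set of cosets. A coset tiles the plane by unit triangles, and its class contains the three vertices of the \emph{central} triangle, the one containing the origin. The only other points that can lie in~$D$ are the reflections of these vertices in the opposite sides. They are at mutual distance~$2$, so at most one of them does.

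Hence a class is either a triangle or a rhombus. The long diagonal of a rhombus has length~$\sqrt3$. Its \emph{inner end} belongs to the central triangle, and its \emph{outer end} is farther from the origin. We call the two ends \emph{partners}.

The \emph{depth} of~$\xi$ is $1-|\xi|^2$. Set
\[
u_0\coloneqq\tfrac3{16},\qquad r_0\coloneqq\sqrt{1-u_0}=0.9013\ldots,\qquad r_1\coloneqq\sqrt3-r_0=0.8306\ldots,
\]
and call \emph{rim} the set of points with depth in~$(0,u_0)$. Since $\Lambda$ has six vectors of length~$\sqrt3$, the fraction of the circle of radius~$r$ whose points have a partner of depth larger than $u\ge0$ is $\frac6\pi\omega(r,u)$, where
\[
\omega(r,u)\coloneqq\arccos\min\Big\{1,\frac{r^2+2+u}{2\sqrt3\,r}\Big\}.
\]
As a function of $r\in(0,1]$, it is nondecreasing, and it is concave where it is positive.

\emph{Step 2 (initial load).} We look for~$G$ in the form $1+G^+-G^-$ on~$D$. Here $G^+$ is a probability vector on each class, while $G^-$ is a probability vector on each rhombus and is zero on each triangular class. Any such~$G$ satisfies~\eqref{eq:load} and has sum~$4$ on each class.

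Initially, we let $G^+=b$ be the barycentric coordinates of the origin in the central triangle. Explicitly,
\[
b(\xi)=\Big(1-\tfrac23\max_{\alpha\in\Lambda,\ |\alpha|=\sqrt3}\alpha\cdot\xi\Big)_+\ge1-\tfrac2{\sqrt3}|\xi| .
\]
If the outer end of a rhombus lies in the rim, we let $G^-=1$ there. Otherwise, we let $G^-=1/2$ at both ends of the long diagonal.

Put $\beta(r)\coloneqq\arccos\min\{1,\sqrt3/(2r)\}$. The mean of $1+b-g$ on the circle of radius~$r$ is
\[
\varepsilon(r)\coloneqq2-\frac{\sqrt3}\pi\big(2r+3\sqrt{1-r^2}\big)+\frac6\pi\big(\tan\beta(r)-\beta(r)\big).
\]
This function is positive, since $\sqrt{39}<2\pi$. It is convex, since $b$ and $-g$ are convex along rays. Its values, rounded to four decimals, include
\[
\begin{array}{c|cccccccc}
r&0&1/8&1/4&0.6&3/4&0.78&r_1&r_0\\\hline
\varepsilon&.3460&.2212&.1229&.0152&.0790&.1049&.1632&.3045
\end{array}
\]

For $r\le r_0$, the mean of the initial load exceeds $g(r)$ by
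\[
s(r)\coloneqq\varepsilon(r)-\tfrac3\pi\,\omega(r,u_0).
\]
We have $s=\varepsilon>0$ on $[0,r_1]$. On $[r_1,r_0]$, the function~$s$ is convex, with $s(7/8)>0.019$ and $|s'(7/8)|<0.08$, so it is positive there too. The surplus per unit radius is $m(r)\coloneqq2\pi rs(r)$.

On the rim, the mean of~$G^-$ is $\frac6\pi\beta$, and the area element is $\pi\dd u$ in terms of the depth~$u$. The deficit per unit depth is therefore
\[
p(u)\coloneqq3\sqrt{3u}+2\sqrt{3(1-u)}+12\arctan\tau-6\tau-2\pi,\qquad\tau\coloneqq\sqrt{\frac{1-4u}3}.
\]
The function~$p$ is concave, because $\tau$ is concave in~$u$ and $12\arctan\tau-6\tau$ is increasing and concave for $\tau\in[0,1]$. We have
\[
\begin{array}{c|cccccc}
u&0&0.01&0.04&0.0875&0.1&u_0\\\hline
p&0&.4667&.8156&.9979&1.0094&.7297
\end{array}
\]
and $0<p'(0.1)<0.43$. Hence $0\le p\le1.05$ on $[0,u_0]$. By~\eqref{eq:total},
\begin{equation}\label{eq:balance}
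\int_0^{r_0}m(r)\dd r=\int_0^{u_0}p(u)\dd u .
\end{equation}

\emph{Step 3 (transfers).} Each point outside the rim will send some load to rim points of its class. If $|\xi|=r$ and a unit vector $\alpha\in\Lambda$ makes the angle~$\varphi$ with~$\xi$, then the \emph{neighbor} $\xi-\alpha$ has depth $u=2r\cos\varphi-r^2$. Under the map $(\xi,\alpha)\mapsto(r,u)$, the product of Lebesgue and counting measure becomes
\begin{equation}\label{eq:pairs}
\frac6{\sin\varphi}\dd r\dd u\qquad\text{on } \{0<u<2r-r^2\}.
\end{equation}

\emph{Rule A.} A point of radius $r<1/8$ sends $m(r)\sin\varphi/(4.8r)$ to each neighbor with depth in $(0.7r,1.5r)$.

By~\eqref{eq:pairs}, this removes exactly the surplus at radius~$r$. Since $m(r)/(0.8r)\le2.72$, each transfer is at most~$0.46$. The amount received per unit depth satisfies
\[
p_A(u)\le2.72\Big(\min\Big\{\frac u{0.7},\frac18\Big\}-\frac u{1.5}\Big).
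\]

\emph{Rule B.} Put $\vartheta(r)\coloneqq0.01$ for $r<0.78$ and $\vartheta(r)\coloneqq0.04$ otherwise. A point of radius $r\in(3/4,r_0]$ that has a partner with depth in $(\vartheta(r),u_0)$ sends it the amount
\[
\frac{s(r)}{\frac6\pi\big(\omega(r,\vartheta(r))-\omega(r,u_0)\big)} .
\]

This also removes exactly the surplus. We claim that each transfer is at most~$0.3$, that is,
\[
\varepsilon(r)\le\tfrac6\pi\big(0.3\,\omega(r,\vartheta(r))+0.2\,\omega(r,u_0)\big).
\]
The right-hand side is concave on each of the intervals $(3/4,0.78)$, $(0.78,r_1)$, $(r_1,r_0)$. Its limits at their endpoints exceed, respectively,
\[
0.080\text{ and }0.142,\qquad0.114\text{ and }0.184,\qquad0.184\text{ and }0.347 .
\]
The claim follows from the table for the convex function~$\varepsilon$.

Let $p_B(u)$ be the amount received per unit depth under this rule. If only points of radius at most~$\bar r$ send to the depth~$u$, then
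\[
p_B(u)\le0.3\cdot6\,\omega\big(\sqrt{1-u},1-\bar r^2\big).
\]
Thus $p_B=0$ for $u\le0.01$, and
\begin{align*}
p_B(u)&\le1.8\,\omega(\sqrt{0.99},1-0.78^2)<0.36&&\text{for } 0.01<u\le0.04,\\
p_B(u)&\le1.8\,\omega(\sqrt{0.96},u_0)<0.70&&\text{for } 0.04<u<u_0 .
\end{align*}
The resulting bound for $p_A+p_B$ is at most $2.1u$ on $[0,0.01]$ and at most~$0.45$ on $[0.01,0.04]$. On $[0.04,u_0]$, it is piecewise affine, and its values at the vertices $0.04$, $0.0875$, $u_0$ are at most $0.79$, $0.89$, $0.70$. Since $p$ is concave, the table gives
\[
0\le p_C\coloneqq p-p_A-p_B\le1.05 .
\]
By~\eqref{eq:balance}, the integral of~$p_C$ equals
\[
I\coloneqq\int_{1/8}^{3/4}m(r)\dd r=\Big[2\pi r^2-\tfrac4{\sqrt3}r^3+2\sqrt3(1-r^2)^{3/2}\Big]_{1/8}^{3/4}>0.0855 .
\]

\emph{Rule C.} A point of radius $r\in[1/8,3/4]$ sends $m(r)p_C(u)\sin\varphi/(6I)$ to each neighbor with depth $u\in(0,u_0)$.

For these radii, $2r-r^2>u_0$. Hence, by~\eqref{eq:pairs}, this rule removes all the remaining surplus and fills all the remaining deficit. Each transfer is at most $2.05\,m(r)$. By convexity,
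\[
\varepsilon(r)\le\begin{cases}0.32-0.78r&\text{on }[1/8,1/4],\\0.2-0.3r&\text{on }[1/4,0.6],\\0.0791&\text{on }[0.6,3/4].\end{cases}
\]
So $m\le0.21$ on $[1/8,0.6]$ and $m\le0.373$ on $[0.6,3/4]$. The transfers are at most~$0.44$ and~$0.77$, respectively.

\emph{Step 4 (feasibility).} After the transfers, the circle means equal~$g$. It remains to check that the form $1+G^+-G^-$ can be kept. A transfer can be realized in two ways: by moving $G^+$-mass from the sender to the receiver, or by moving $G^-$-mass from the receiver to the sender.

Consider a transfer from~$\xi$ to a neighbor $\xi-\alpha$, and suppose that $\varphi>\pi/3$. Rotating~$\alpha$ toward~$\xi$ by $\pi/3$ and by $2\pi/3$ gives two deeper neighbors. Hence the class is a rhombus, $\xi$ lies on its short diagonal, and $\xi-\alpha$ is its outer end. This is always the case if $r\in[1/4,3/4]$, because then $u<u_0\le r-r^2$.

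If $r<1/4$, both Rule~A and Rule~C give $\cos\varphi\le13/16$, so $\varphi>\pi/6$. Such a point therefore makes at most one transfer with $\varphi<\pi/3$. It has $b\ge0.7$, and we realize this transfer with its own $G^+$-mass.

All other transfers go to the outer end of a rhombus. This end lies in the rim, so it holds one unit of $G^-$-mass. The inner end sends at most~$0.3$, by Rule~B. Let $\xi_1,\xi_2$ be the ends of the short diagonal, with $|\xi_1|\le|\xi_2|$. There are two cases.
\begin{itemize}
\item If $|\xi_1|<1/4$, then $|\xi_2|>3/4$ and $\xi_2$ sends nothing. The $G^-$-mass needed is at most $0.46+0.3<1$.
\item Suppose that $|\xi_1|\ge1/4$. The origin is within $1-\sqrt3/2$ of the short diagonal, because the outer end lies in~$D$. So $|\xi_1|<0.6$, the inner end has $b\le2/\sqrt3-1$, and $b(\xi_1)\ge0.42$. If $\xi_2$ sends anything, then $|\xi_2|\le3/4$ and $b(\xi_2)\ge0.13$. We use the $G^+$-mass of $\xi_1$ and~$\xi_2$ first. The $G^-$-mass needed is at most
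\[
(0.44-0.42)+(0.77-0.13)+0.3<1 .
\]
\end{itemize}
In both cases, $G^+$ and $G^-$ remain probability vectors.
\end{proof}

\section{A periodic set of critical density}\label{sec:periodic}

We now construct the set described in Section~\ref{sec:heuristics}.

\begin{proposition}\label{prop:periodic}
For every $\lambda\in(0,1)$, there is a discrete set $X\subseteq\R^3$, periodic under a lattice~$\Gamma$ and of density~$\pi/3$, with the following properties.
\begin{enumerate}
\item\label{it:exact} Every Schwartz function~$F$ satisfies
\[
\Big|\frac3\pi\sum_{x\in X}F(x)-\int F\dd x\Big|\le\sum_{k\in\Gamma^*,\ |k|\ge1}|\widehat F(k)| .
\]
\item\label{it:unique} A bounded smooth function with spectrum in $\overline B(0,\lambda)$ that vanishes doubly on~$X$ is identically zero.
\end{enumerate}
\end{proposition}

For periodic functions, the second property says that a finite matrix is injective. The entries of this matrix are entire functions of the translations of the layers, so we may test it on large \emph{imaginary} translations. In that limit, the conditions imposed by a layer no longer couple different horizontal frequencies, and we only have to count the zeros of trigonometric polynomials in one variable. Proposition~\ref{prop:load} will ensure that each of them has too many.

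\begin{proof}
\emph{Step 1 (the stack).} Put $\kappa\coloneqq(1-\lambda)/4$ and $\lambda_1\coloneqq\lambda+2\kappa<1$. Convolve the load of Proposition~\ref{prop:load} with a radial mollifier. The result~$G$ is continuous and satisfies~\eqref{eq:load} on \emph{every} coset. If the mollifier is narrow enough, the circle means of~$G$ are larger than $\frac2\nu\sqrt{\lambda_1^2-r^2}$ for all $r\le\lambda_1$.

The rotations~$R$ with $R\Lambda\subseteq\mathbb Q\Lambda$ are dense, since they include the multiplications by $\alpha/\bar\alpha$ with $\alpha\in\Lambda\setminus\{0\}$. We can thus find a finite set~$\mathcal R$ of them and a number $c>0$ such that
\begin{equation}\label{eq:average}
\frac1{\#\mathcal R}\sum_{R\in\mathcal R}G(R^{-1}\xi)\ge\frac2\nu\sqrt{\lambda_1^2-|\xi|^2}+c,\qquad|\xi|\le\lambda_1 .
\end{equation}
Fix an integer $Q\ge1/\kappa$ such that $R\Lambda\subseteq Q^{-1}\Lambda$ for all $R\in\mathcal R$, and let
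\[
\Xi\coloneqq\{\xi\in Q^{-1}\Lambda:\ |\xi|\le\lambda_1\}.
\]
Then choose a multiple~$J$ of $\#\mathcal R$ with
\begin{equation}\label{eq:J}
J\ge\nu/\kappa,\qquad cJ\ge2(\#\Xi)^2+1 .
\end{equation}
Let $(R_j)_{j\in\Z}$ run cyclically through~$\mathcal R$, and put $z_j\coloneqq j/\nu$. For a $J$-periodic sequence $(\tau_j)$ in~$\R^2$, to be chosen later, define
\[
X\coloneqq\bigcup_{j\in\Z}(\tau_j+R_j\Lambda^*)\times\{z_j\},\qquad\Gamma\coloneqq Q\Lambda^*\times\frac J\nu\Z .
\]
The set~$X$ is $\Gamma$-periodic and has density $\nu\sqrt3/2=\pi/3$. Consider the Fourier coefficient of its counting measure at $(\xi,\zeta)\in\Gamma^*$. If $0<|\xi|<1$, each layer contributes zero, because $\xi\notin R_j\Lambda$. If $\xi=0$, the coefficient vanishes unless $\zeta\in\nu\Z$. As $\nu>1$, Poisson summation proves~\eqref{it:exact}.

\emph{Step 2 (the linear system).} A $\Gamma$-periodic function with spectrum in $\overline B(0,\lambda_1)$ has the form
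\[
P(y,z)=\sum_{\xi\in\Xi}P_\xi(z)\,\e(\xi\cdot y).
\]
Here $P_\xi$ is a trigonometric polynomial of period $J/\nu$ with $d_\xi$ consecutive frequencies, and $d_\xi\le\frac{2J}\nu\sqrt{\lambda_1^2-|\xi|^2}+1$. By~\eqref{eq:average} and~\eqref{eq:J},
\begin{equation}\label{eq:ell}
\ell_\xi\coloneqq\sum_{j=1}^JG(R_j^{-1}\xi)\ge d_\xi+2(\#\Xi)^2 .
\end{equation}
Let $\mathcal C_j$ be the partition of~$\Xi$ by the cosets of~$R_j\Lambda$. Distinct characters of $R_j\Lambda^*$ are linearly independent. Hence $P$ vanishes doubly on~$X$ if and only if
\begin{equation}\label{eq:system}
\sum_{\xi\in C}\e(\xi\cdot\tau_j)P_\xi(z_j)\,A(\xi)=0,\qquad\sum_{\xi\in C}\e(\xi\cdot\tau_j)P_\xi'(z_j)=0
\end{equation}
for all $j\in\{1,\dots,J\}$, all $C\in\mathcal C_j$, and all affine functions~$A$ on~$\R^2$.

\emph{Step 3 (ranking the frequencies).} For a finite list of real numbers $t_1\ge t_2\ge\cdots$, let $S\coloneqq2t_1+t_2+t_3$, where missing terms are omitted. As a function of the unsorted list, $S$ is convex and piecewise linear. Fix $a\in\R^2$ such that $\xi\mapsto a\cdot\xi$ is injective on~$\Xi$, and define
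\[
\Psi(\psi)\coloneqq\sum_{j=1}^J\sum_{C\in\mathcal C_j}S\big((\psi_\xi+ja\cdot\xi)_{\xi\in C}\big)-\sum_{\xi\in\Xi}\ell_\xi\psi_\xi,\qquad\psi\in[0,\infty)^\Xi .
\]
Summation by parts and~\eqref{eq:load} give
\[
\sum_{\xi\in C}G(R_j^{-1}\xi)\,\psi_\xi\le S\big((\psi_\xi)_{\xi\in C}\big),\qquad C\in\mathcal C_j .
\]
The terms $ja\cdot\xi$ change~$S$ by a bounded amount, so $\Psi$ is bounded from below. Being convex and piecewise affine on a polyhedron, it has a minimizer~$\psi$.

We call $\psi_\xi+ja\cdot\xi$ the \emph{score} of~$\xi$ in the layer~$j$. A layer is \emph{good} if its scores are all distinct. Two frequencies have the same score in at most one layer, so at most $(\#\Xi)^2$ layers are not good. For a good layer, let $n_j(\xi)\coloneqq2$ if $\xi$ has the highest score in its set $C\in\mathcal C_j$, let $n_j(\xi)\coloneqq1$ if it is second or third, and let $n_j(\xi)\coloneqq0$ otherwise.

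The right derivative of~$\Psi$ with respect to~$\psi_\xi$ is nonnegative at the minimizer. A good layer contributes $n_j(\xi)$ to it, and any other layer contributes at most~$2$. By~\eqref{eq:ell},
\begin{equation}\label{eq:zeros}
\sum_{j\text{ good}}n_j(\xi)\ge\ell_\xi-2(\#\Xi)^2\ge d_\xi,\qquad\xi\in\Xi .
\end{equation}

\emph{Step 4 (choice of the translations).} Suppose that~\eqref{eq:system} has a nonzero solution for every real choice of $\tau_1,\dots,\tau_J$. This is expressed by the vanishing of minors, which are entire functions of the~$\tau_j$. So there is a nonzero solution for every complex choice too.

Take $\tau_j=tja/(2\pi i)$ with $t>0$. Write a solution as $P_\xi=e^{t\psi_\xi}H_\xi^t$, normalized so that the family $(H_\xi^t)_\xi$ has norm one. Along a sequence $t\to\infty$, this family converges to some $(H_\xi)_\xi\ne0$. In terms of~$H^t_\xi$, the term with index~$\xi$ in~\eqref{eq:system} carries the factor $\exp(t(\psi_\xi+ja\cdot\xi))$.

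Fix a good layer~$j$ and a set $C\in\mathcal C_j$, and list its elements $\xi_1,\xi_2,\dots$ by decreasing score. No three of them are collinear, since they are at mutual distance at least~$1$ and lie in~$D$. So, for $i\le\min\{3,\#C\}$, there is an affine function~$A$ that equals~$1$ at~$\xi_i$ and vanishes at $\xi_1,\dots,\xi_{i-1}$. We use it in the first equation of~\eqref{eq:system}, divide by the factor of~$\xi_i$, and let $t\to\infty$. This gives $H_{\xi_i}(z_j)=0$. In the same way, the second equation gives $H_{\xi_1}'(z_j)=0$.

By~\eqref{eq:zeros}, each $H_\xi$ has at least $d_\xi$ zeros in a period, counted with multiplicity. A nonzero trigonometric polynomial with $d_\xi$ consecutive frequencies has at most $d_\xi-1$. Hence all the $H_\xi$ vanish, which is a contradiction. We fix real translations for which~\eqref{eq:system} has only the zero solution.

\emph{Step 5 (nonperiodic functions).} Let $F$ be as in~\eqref{it:unique}, and let $\theta$ be a Schwartz function with spectrum in $B(0,\kappa)$. Then $F\theta$ is a Schwartz function. For $|k|\le\kappa$, the function
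\[
x\longmapsto\sum_{v\in\Gamma}(F\theta)(x+v)\,\e\big(k\cdot(x+v)\big)
\]
is $\Gamma$-periodic, has spectrum in $\overline B(0,\lambda_1)$, and vanishes doubly on~$X$. It is therefore zero. By the choice of $Q$ and~$J$, each point of~$\R^3$ is within~$\kappa$ of~$\Gamma^*$. Thus $\sum_v(F\theta)(x+v)\e(k\cdot v)=0$ for all $k$ and~$x$, which means that $F\theta=0$. Since $\theta$ is arbitrary, $F=0$.
\end{proof}

\section{A general upper bound}\label{sec:general}

All the upper bounds in the introduction are special cases of the following.

\begin{theorem}\label{thm:general}
Let $U\subseteq M$ be open, and let $\mu$ be an admissible measure on~$U$. For $L$ in an unbounded set, let $V_L\subseteq E_L$ be a subspace whose elements satisfy $\sup_U|f|=\sup_M|f|$. Then
\[
\limsup_{L\to\infty}L^{-3}N(V_L,\mu)\le\frac{\vol(U)}{24\pi^2}.
\]
\end{theorem}

We cover most of~$U$ by almost flat patches and place a rescaled copy of~$X$ in each of them. What is left has small volume, so we can treat it by the inefficient Lemma~\ref{lem:compress}. The error of the resulting formula is tiny, and a sampling inequality allows us to remove it without adding nodes.

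\begin{proof}
Fix $\lambda\in(0,1)$ and $\delta>0$, and take~$X$ from Proposition~\ref{prop:periodic}. Throughout, $L$ is large, and the positive constants $c,C$ do not depend on~$L$ or~$f$.

\emph{Step 1 (the patches).} By Vitali's covering theorem and the use of rescaled normal coordinates, there are finitely many disjoint coordinate patches $O_i\subseteq U_0$ on which
\[
\lambda|v|\le|v|_M\le|v| ,
\]
and open sets $O_i'\Subset O_i$ such that the compact set $Z\coloneqq\overline U\setminus\bigcup_iO_i'$ has volume less than~$\delta$. Choose $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on~$O_i'$, and put $\chi\coloneqq\sum_i\chi_i$. Let $\rho_i$ be the density of~$\mu$ in the coordinates of~$O_i$. With $h\coloneqq2\pi\lambda^2/L$, we define
\[
\mu_1\coloneqq\frac3\pi h^3\sum_i\sum_{x\in hX\cap O_i}\chi_i(x)\rho_i(x)\,\delta_x .
\]
The threshold in Lemma~\ref{lem:loc} is $|k|\ge\lambda/h$. Applying that lemma to $\chi_i\rho_if$ and using Proposition~\ref{prop:periodic}\eqref{it:exact}, we obtain
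\[
\Big|\int f\dd\mu_1-\int f\chi\dd\mu\Big|\le O(L^{-\infty})\|f\|,\qquad f\in E_L .
\]
The number of atoms of~$\mu_1$ is at most
\begin{equation}\label{eq:maincount}
\Big(\frac\pi3+o(1)\Big)h^{-3}\lambda^{-3}\vol(U)=\big(\lambda^{-9}+o(1)\big)\frac{\vol(U)}{24\pi^2}L^3 .
\end{equation}
Let $X_L$ be the set of those atoms at which $\chi\ge1/4$. Their weights are at least~$cL^{-3}$.

\emph{Step 2 (the remainder).} By~\eqref{eq:bernstein}, there is $c_0>0$, depending only on~$M$, such that every $f\in E_L$ varies by at most $\|f\|/4$ over a distance~$c_0/L$. Let $Y_L$ be a maximal $c_0/L$-separated subset of $\{x\in U:\chi(x)\le1/2\}$. It is contained in~$Z$, so $\#Y_L\le C_1\delta L^3$, where $C_1$ depends only on~$M$.

Put $w\coloneqq L^{-9\gamma-4}$, with $\gamma$ as in Definition~\ref{def:adm}. The balls $B(y,L^{-9})$ with $y\in Y_L$ are disjoint, and $(1-\chi)\mu$ gives each of them mass at least~$w$. From each ball, we take a part of this measure of mass~$w$ and replace it by~$w\delta_y$. This changes the integral of $f\in E_L$ by at most $CL^3\cdot w\cdot L^{-8}\|f\|$. We apply Lemma~\ref{lem:compress} to what remains of $(1-\chi)\mu$.

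Adding~$\mu_1$, we obtain a nonnegative atomic measure~$\tilde\mu$ on~$U$ with
\begin{equation}\label{eq:error}
\Big|\int f\dd(\tilde\mu-\mu)\Big|\le CwL^{-5}\|f\|,\qquad f\in E_L .
\end{equation}
It has at most $(C_0+C_1)\delta L^3$ atoms besides those of~$\mu_1$. We keep coinciding atoms of different origin separate. The atoms in $X_L$ and~$Y_L$ have weights $w_x\ge w$.

\emph{Step 3 (sampling inequality).} We claim that
\begin{equation}\label{eq:sampling}
\Sigma(f)\coloneqq\sum_{y\in Y_L}f(y)^2+\sum_{x\in X_L}\big(f(x)^2+L^{-2}|\nabla f(x)|^2\big)\ge c\|f\|^2,\qquad f\in V_L,
\end{equation}
where gradients are taken in the coordinates of the patches. Otherwise, along a sequence $L\to\infty$, there are $f_L\in V_L$ with $\|f_L\|=1$ and $\Sigma(f_L)\to0$. Choose $y_L\in U$ with $|f_L(y_L)|\ge1/2$. If $\chi(y_L)\le1/2$, then $|f_L|\ge1/4$ at some point of~$Y_L$, which is eventually impossible. We may thus assume that $\chi_i(y_L)>1/2$ for a fixed~$i$.

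Consider the functions $F_L(x)\coloneqq(\chi_if_L)(y_L+hx)$ on~$\R^3$. By~\eqref{eq:bernstein}, each of their derivatives is bounded uniformly in~$L$. A subsequence converges, locally with all derivatives, to a bounded function~$F$ with $|F(0)|\ge1/4$. By Lemma~\ref{lem:loc}, the spectrum of~$F$ lies in $\overline B(0,\lambda)$.

We may also assume that $y_L/h$ converges modulo~$\Gamma$ to a point~$x_0$. Given $R>0$, all points of~$hX$ within~$Rh$ of~$y_L$ eventually belong to~$X_L$. Hence $F$ vanishes doubly on $X-x_0$. This contradicts Proposition~\ref{prop:periodic}\eqref{it:unique}.

\emph{Step 4 (correction).} Let $\eta\coloneqq L^{-4}$. Given $f\in V_L$ with $\|f\|\le1$, we modify~$\tilde\mu$ in two ways. We add $w\eta f(x)$ to the weight of each atom~$x$ in $X_L$ and~$Y_L$, and we move each atom $x\in X_L$ by the vector
\[
v_x\coloneqq\frac{w\eta}{w_xL^2}\nabla f(x).
\]
Call the result~$\mu_f$. Its weights are positive, and its atoms lie in~$U$ because $|v_x|\le C\eta/L$. Taylor's formula, \eqref{eq:bernstein}, and $w_x\ge w$ give, for $x\in X_L$,
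\[
\big(w_x+w\eta f(x)\big)f(x+v_x)=w_xf(x)+w\eta\big(f(x)^2+L^{-2}|\nabla f(x)|^2\big)+O(w\eta^2).
\]
If $\|f\|=1$, it follows from~\eqref{eq:error} and~\eqref{eq:sampling} that
\[
\int f\dd(\mu_f-\mu)\ge w\eta\,\Sigma(f)-CL^3w\eta^2-CwL^{-5}\ge wL^{-4}\big(c-CL^{-1}\big)>0 .
\]
We apply Lemma~\ref{lem:brouwer} to the functionals $\mathcal E_f\coloneqq\mu_f-\mu$ on~$V_L$ and find that some~$\mu_f$ is exact on~$V_L$. It has no more atoms than we counted for~$\tilde\mu$. In view of~\eqref{eq:maincount}, the theorem follows as $\lambda\to1$ and $\delta\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Apply Theorem~\ref{thm:general} with $U=M$ and $V_L=E_L$, and use Weyl's law.
\end{proof}

For the polynomial statements, we take $M=\Sph^3$. This sphere has volume~$2\pi^2$, and the restrictions of polynomials of degree at most~$n$ belong to~$E_{n+1}$.

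\begin{proof}[Proof of Theorem~\ref{thm:main}]
By affine invariance, we may assume that $\Omega$ is the unit ball or the standard simplex. For the ball, let
\[
U\coloneqq\{x\in\Sph^3:x_4>0\},\qquad T(x)\coloneqq(x_1,x_2,x_3),\qquad L\coloneqq n+1 .
\]
For the simplex, let
\[
U\coloneqq\{x\in\Sph^3:x_1,\dots,x_4>0\},\qquad T(x)\coloneqq(x_1^2,x_2^2,x_3^2),\qquad L\coloneqq2n+1 .
\]
In both cases, $T\colon U\to\Omega$ is a diffeomorphism with $\frac12$-H\"older inverse. Hence the pullback of~$\mu$ to~$U$ is admissible. Since $T(\Sph^3)=\overline\Omega$, the spaces $V_L\coloneqq\{P\circ T:P\in\Pi_n\}$ satisfy the hypotheses of Theorem~\ref{thm:general}. The volume of~$U$ is $\pi^2$ in the first case and $\pi^2/8$ in the second. Either way, $N(\Pi_n,\mu)\le(1/24+o(1))n^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $V$ be one of the countably many spaces $\Pi_n$ or~$E_L$, and let $4N<\dim V$. The functionals on~$V$ given by formulas with $N$ nodes form a smooth image of a $4N$-dimensional manifold. This image is $\sigma$-compact and has measure zero, so it is meager in~$V^*$. The linear map that sends a smooth density to its functional on~$V$ is continuous and onto, hence open. The preimage of a meager set under such a map is meager. For a residual set of densities, we thus have $N(V,\mu)\ge\frac14\dim V$ for all~$V$ at once. Theorems~\ref{thm:main} and~\ref{thm:manifold} give the matching upper bound.
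\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Apply Theorem~\ref{thm:general} with $L=2k+1$ to the volume measure on an open hemisphere and to the space of forms of degree~$2k$. We obtain a positive formula with at most $(1/3+o(1))k^3$ nodes~$y_i$. The integral of $y\mapsto(x\cdot y)^{2k}$ over a hemisphere equals $c_k|x|^{2k}$ with $c_k>0$. Therefore
\[
|x|^{2k}=\sum_i\big((w_i/c_k)^{1/(2k)}\,x\cdot y_i\big)^{2k},\qquad x\in\R^4 .\qedhere
\]
\end{proof}

\end{document}
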